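\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}

\title{From Donsker's theorem to the joint invariance principle\\ for step-reinforced random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Run a centred random walk of finite variance alongside two copies which, at each time and with probability $p$, discard the new step and reuse a uniformly chosen old one. The first copy keeps the sign of that step and the second reverses it. Bertenghi and Rosales-Ortiz proved that for $p<1/2$ the three walks converge jointly, under diffusive scaling, to
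\[
\Big(B_t,\ t^p\int_0^t s^{-p}\,\dd\beta^r_s,\ t^{-p}\int_0^t s^{p}\,\dd\beta^c_s\Big)_{t\ge0},
\]
where $B,\beta^r,\beta^c$ are correlated Brownian motions. We give a short proof. A quantile coupling shows that the steps of the triplet are asymptotically equal, in $L^2$, to those of an ordinary random walk in $\RR^3$. The result then follows from Donsker's theorem by solving a linear equation. The proof uses no martingale central limit theorem, no quadratic variations and no truncation of the steps.
\end{abstract}

\section{Introduction}

The aim of this note is to deduce the joint invariance principle for step-reinforced random walks, due to Bertenghi and Rosales-Ortiz \cite{BR}, from the classical invariance principle for independent steps.

The best known walk of this kind is the \textit{elephant random walk} of Sch\"utz and Trimper \cite{ST}. It moves on $\mathbb Z$ by recalling a uniformly chosen past step, which it copies with probability $q$ and reverses otherwise. Its scaling limits have been obtained through P\'olya urns \cite{BB} and through martingales \cite{Bercu,CGS}. The two models below allow general steps. For Rademacher steps they reduce to elephant walks with $q=(1+p)/2$ and $q=(1-p)/2$ respectively, see \cite{Kur,BerC}.

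Let $X$ be a real random variable with variance $\sigma^2\in(0,\infty)$. We are given copies $(X_n)_{n\ge1}$ of $X$, Bernoulli variables $(\varepsilon_n)_{n\ge1}$ of parameter $p$, and variables $(U_n)_{n\geq 2}$ with $U_n$ uniform on $\{1,\dots,n-1\}$, all independent. We write $S_n=X_1+\dots+X_n$.

\medskip
\textbf{The noise reinforced random walk:} Put $\hat X_1=X_1$ and, for $n\ge2$,
\[
\hat X_n=\begin{cases}X_n&\text{if }\varepsilon_n=0,\\ \hat X_{U_n}&\text{if }\varepsilon_n=1.\end{cases}
\]
By induction, every $\hat X_n$ is distributed as $X$. Let $\hat S_n=\hat X_1+\dots+\hat X_n$. For $p<1/2$, Bertoin \cite{BerU} showed that the scaling limit of this walk is the \textit{noise reinforced Brownian motion} $\hat B$, the continuous centred Gaussian process with
\begin{equation}\label{eq:covhat}
\EE(\hat B_s\hat B_t)=\frac{s^{1-p}t^p}{1-2p},\qquad 0<s\le t.
\end{equation}

\textbf{The counterbalanced random walk:} Using the same random variables, put $\check X_1=X_1$ and, for $n\ge2$,
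\[
\check X_n=\begin{cases}X_n&\text{if }\varepsilon_n=0,\\ -\check X_{U_n}&\text{if }\varepsilon_n=1.\end{cases}
\]
Clearly $|\check X_n|=|\hat X_n|$. The walk $\check S_n=\check X_1+\dots+\check X_n$ was introduced by Bertoin \cite{BerC}, who derived its law of large numbers and central limit theorem from properties of random recursive trees. Its continuous counterpart is the \textit{noise counterbalanced Brownian motion} $\check B$, the continuous centred Gaussian process with
\begin{equation}\label{eq:covcheck}
\EE(\check B_s\check B_t)=\frac{s^{1+p}t^{-p}}{1+2p},\qquad 0<s\le t.
\end{equation}

\textbf{The invariance principles:} All processes start from $0$, and $\Rightarrow$ denotes weak convergence in the Skorokhod space $D(\RR^+,\RR^d)$. The result we reprove is the following.

\begin{thm}[{\cite[Theorem 1.1]{BR}}]\label{thm:main}
If $p\in[0,1/2)$ and $\EE(X)=0$, then as $n\to\infty$,
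\[
\frac1{\sigma\sqrt n}\big(S_{\lfloor nt\rfloor},\hat S_{\lfloor nt\rfloor},\check S_{\lfloor nt\rfloor}\big)_{t\ge0}\ \Longrightarrow\ (B_t,\hat B_t,\check B_t)_{t\ge0}.
\]
The limit is a continuous centred Gaussian process in which $B$ is a standard Brownian motion, $\hat B$ and $\check B$ satisfy \eqref{eq:covhat} and \eqref{eq:covcheck}, and for $s,t>0$,
\begin{equation}\label{eq:cross}
\begin{gathered}
\EE(B_s\hat B_t)=t^p(s\wedge t)^{1-p},\qquad
\EE(B_s\check B_t)=\frac{1-p}{1+p}\,t^{-p}(s\wedge t)^{1+p},\\
\EE(\hat B_t\check B_s)=\frac{1-p}{1+p}\,t^ps^{-p}(s\wedge t).
\end{gathered}
\end{equation}
\end{thm}

We shall obtain the limit in the integral form given in \cite{BR}. In matrix notation it reads $t^A\int_0^ts^{-A}\,\dd W_s$, where $W=(B,\beta^r,\beta^c)$ is a Brownian motion with covariance matrix $\Sigma$, and
\begin{equation}\label{eq:matrices}
A=\begin{pmatrix}0&0&0\\0&p&0\\0&0&-p\end{pmatrix},\qquad
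\Sigma=\begin{pmatrix}1&1-p&1-p\\[2pt] 1-p&1&\frac{1-p}{1+p}\\[2pt] 1-p&\frac{1-p}{1+p}&1\end{pmatrix}.
\end{equation}
The method also gives the three companion results of that paper.

\begin{thm}[{\cite[Theorems 1.2--1.4]{BR}}]\label{thm:variants}\mbox{}
\begin{enumerate}[(i)]
\item For $p<1/2$, the first two coordinates in Theorem \ref{thm:main} converge jointly whatever the mean of $X$, once $nt\,\EE(X)$ is subtracted from both walks.
\item For centred $X$, the first and third coordinates converge jointly for every $p<1$, and also for $p=1$ if $X$ is Rademacher. The covariances are given by the same formulas.
\item For $p=1/2$, we have $\displaystyle\bigg(\frac{\hat S_{\lfloor n^t\rfloor}-n^t\,\EE(X)}{\sigma\sqrt{n^t\log n}}\bigg)_{t\ge0}\Longrightarrow B$.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{thm:main} in \cite{BR} multiplies the reinforced walks by ratios of Gamma functions, following Bercu \cite{Bercu}, and applies the martingale functional CLT. It computes the limits of five predictable brackets for bounded steps, with the help of laws of large numbers from \cite{BerC}. It then removes the boundedness assumption by truncation and treats the time origin by a dyadic decomposition. Hu and Zhang \cite{HZ} later proved strong invariance principles for $\hat S$ and for $\check S$ separately, by Skorokhod embedding and a different truncation. Majumdar and Maulik \cite{MM} developed the martingale approach for positive reinforcement with regularly varying memory.

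Our starting point is that a recalled step is a sample from the empirical law of the past, and that this law has a deterministic limit. Sampling from the limit instead, with the same uniform variables, produces i.i.d.\ steps close to the true ones. The matrix $\Sigma$ is just the covariance of one such step. At the diffusive scale, the only other effect of the memory is a linear drift.

The ingredients have precedents. The $L^2$ quantile coupling is classical in work on invariance principles \cite{Major} and on the bootstrap \cite{BF}, and Berkes and Philipp \cite{BP} construct independent approximations from conditional laws. Lemma \ref{lem:empirical} is a weak, signed form of the reinforced Glivenko--Cantelli theorem in \cite{BerE}. The use of the equation $\dd G_t=AG_t\,\dd t/t+\dd W_t$ is familiar for urns and elephant walks \cite{BHZ,Zhang}. What we add is the coupling of the triplet with an ordinary random walk, which we have not seen elsewhere. Thanks to it, the only central limit theorem needed for Theorem \ref{thm:main} is the following one.

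\begin{thm}[Donsker, see {\cite[Section 4.3]{Whitt}}]\label{thm:donsker}
Let $(R_n)$ be a random walk in $\RR^d$ whose i.i.d.\ steps are centred and square integrable. Then $(R_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}\Rightarrow W$, where $W$ is a Brownian motion such that $W_1$ and $R_1$ have the same covariance matrix.
\end{thm}

\noindent$\blacklozenge$ \textit{Plan of the paper:} Section \ref{sec:coupling} constructs the coupling, and Section \ref{sec:proof} deduces Theorem \ref{thm:main} from it. Section \ref{sec:variants} contains the additional arguments for Theorem \ref{thm:variants}.

\section{The ordinary random walk associated to the triplet}\label{sec:coupling}

\textit{In Sections \ref{sec:coupling} and \ref{sec:proof} we take $p<1/2$ and $\EE(X)=0$, and we normalise $\sigma=1$. The letter $c$ denotes finite constants depending only on $p$.}

\medskip
Write $\xi_n=(X_n,\hat X_n,\check X_n)$ and $Z_n=(S_n,\hat S_n,\check S_n)$. In order to use quantiles, we store both reinforced steps in one real number. Let $(T_n)$ be the sequence produced by the counterbalancing algorithm when it is run on $(e^{X_n})$ in place of $(X_n)$. The modulus of $T_n$ records the value being copied, and its sign records the parity of the number of reversals. Indeed, by induction,
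\[
(\hat X_n,\check X_n)=h(T_n),\qquad\text{where } h(x)=\big(\log|x|,\ \operatorname{sgn}(x)\log|x|\big),\quad x\neq0.
\]

Let $F_n$ be the empirical distribution function of $T_1,\dots,T_n$, and let $Q_n(v)=\inf\{x:F_n(x)\ge v\}$ be its quantile function. Evaluating $Q_n$ at an independent uniform point of $(0,1)$ picks one of $T_1,\dots,T_n$ uniformly at random. So, without changing the law of $(X_n,T_n)_{n\geq1}$, we may assume that $T_1=e^{X_1}$ and, for $n\ge2$,
\begin{equation}\label{eq:T}
T_n=\begin{cases}e^{X_n}&\text{if }\varepsilon_n=0,\\-Q_{n-1}(V_n)&\text{if }\varepsilon_n=1,\end{cases}
\qquad\quad \xi_n=(X_n,h(T_n)),
\end{equation}
where $(V_n)_{n\ge1}$ are i.i.d.\ uniform on $(0,1)$ and independent of $(X_n,\varepsilon_n)_{n\ge1}$. Set $\FF_n=\sigma(X_k,\varepsilon_k,V_k:k\le n)$. Since $X$ is centred,
\begin{equation}\label{eq:drift}
\EE(\xi_{n+1}\mid\FF_n)=AZ_n/n,\qquad n\ge1.
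\end{equation}

Now let $\eta$ be a random sign, independent of $X$, with $\PP(\eta=1)=1/(1+p)$. Denote by $F$ and $Q$ the distribution function and the quantile function of $\eta e^X$. Replacing $Q_{n-1}$ by $Q$ in \eqref{eq:T}, we define for $n\ge1$
\begin{equation}\label{eq:Tprime}
T'_n=\begin{cases}e^{X_n}&\text{if }\varepsilon_n=0,\\-Q(V_n)&\text{if }\varepsilon_n=1,\end{cases}
\qquad\quad \zeta_n=(X_n,h(T'_n)).
\end{equation}
The law of $\eta$ is chosen so that $T_n'$ is again distributed as $\eta e^X$: its sign is independent of its modulus, and is positive with probability $1-p+p^2/(1+p)=1/(1+p)$.

The vectors $\zeta_n$ are i.i.d.\ and adapted, and $\zeta_{n+1}$ is independent of $\FF_n$. Their law is that of $(X,X,X)$ with probability $1-p$ and that of $(X',X,-\eta X)$ with probability $p$, where $X'$ is a copy of $X$ independent of $(X,\eta)$. They are therefore centred. As $1-p-p\,\EE(\eta)=(1-p)/(1+p)$, their covariance matrix is $\Sigma$.

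To compare $\xi_n$ with $\zeta_n$ we need one moment estimate.

\begin{lem}\label{lem:variance}
Let $(Y_n)$ be a real adapted process with $Y_0=0$, whose increments have second moments at most $1$. Suppose that $\EE(Y_{n+1}-Y_n\mid\FF_n)=aY_n/n$ for some $a<1/2$ and all $n\ge1$. Then $\EE(Y_n^2)\le n/(1-2a^+)$, where $a^+=\max(a,0)$.
\end{lem}

\begin{proof}
Expanding the square gives
\begin{equation}\label{eq:recursion}
\EE(Y_{n+1}^2)\le(1+2a^+/n)\,\EE(Y_n^2)+1.
\end{equation}
The sequence $n/(1-2a^+)$ satisfies this recursion with equality, and its first term is at least $1$.
\end{proof}

Each coordinate of $\xi_n$ has second moment $1$. By \eqref{eq:drift}, the lemma applies to each coordinate of $Z$, so that
\begin{equation}\label{eq:Zbound}
\EE|Z_n|\le c\sqrt n.
\end{equation}
It also gives the limit of the empirical law.

\begin{lem}\label{lem:empirical}
For every $x\in\RR$, we have $F_n(x)\to F(x)$ in probability.
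\end{lem}

\begin{proof}
Let $f:\RR\to[-1,1]$ be a Borel function which is even or odd, say $f(-y)=\pm f(y)$, and put $\bar f=\EE f(\eta e^X)=\EE f(T_1')$. By \eqref{eq:T} and \eqref{eq:Tprime},
\[
\EE(f(T_{n+1})\mid\FF_n)=(1-p)\,\EE f(e^X)\pm\frac pn\sum_{k=1}^nf(T_k),
\qquad \bar f=(1-p)\,\EE f(e^X)\pm p\bar f.
\]
Subtracting, we see that $Y_n=\frac12\sum_{k\le n}(f(T_k)-\bar f)$ satisfies the assumptions of Lemma \ref{lem:variance} with $a=\pm p$. Hence $n^{-1}\sum_{k\le n}f(T_k)\to\bar f$ in $L^2$. Apply this to the even and odd parts of $\mathbf 1_{(-\infty,x]}$.
\end{proof}

\begin{prop}\label{prop:coupling}
As $n\to\infty$, we have $\EE|\xi_n-\zeta_n|^2\to0$.
\end{prop}

\begin{proof}
Let $V$ be uniform on $(0,1)$ and independent of $(T_n)$. Comparing \eqref{eq:T} with \eqref{eq:Tprime} gives
\[
\EE|\xi_{n+1}-\zeta_{n+1}|^2=p\,\EE\big|h(-Q_n(V))-h(-Q(V))\big|^2.
\]
If $Q$ is continuous at $v$ and $\delta>0$, then $F(Q(v)-\delta)<v<F(Q(v)+\delta)$. By Lemma \ref{lem:empirical}, with probability tending to $1$ these inequalities hold with $F_n$ in place of $F$, and then $|Q_n(v)-Q(v)|\le\delta$. The monotone function $Q$ has at most countably many discontinuities, so integrating over $v$ shows that $Q_n(V)\to Q(V)$ in probability.

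Since $Q(V)\ne0$ almost surely and $h$ is continuous away from $0$, we get $h(-Q_n(V))\to h(-Q(V))$ in probability. The squared norm of each of these vectors is distributed as $2X^2$, because every $\log|T_k|=\hat X_k$ is distributed as $X$. The squared norms are thus uniformly integrable, and the convergence holds in $L^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Preliminaries}

We use the standard approximation lemma for weak convergence. It takes the following form because the Skorokhod distance is dominated by a distance for locally uniform convergence.

\begin{lem}[{\cite[Theorem 3.2]{Bil}}]\label{lem:approx}
Let $y_n,y_n^\delta,y^\delta,y$ be c\`adl\`ag processes. Suppose that $y_n^\delta\Rightarrow y^\delta$ as $n\to\infty$ for each $\delta>0$, that $y^\delta\Rightarrow y$ as $\delta\to0$, and that for all $L,\epsilon>0$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\PP\Big(\sup_{t\le L}|y_n(t)-y_n^\delta(t)|>\epsilon\Big)=0.
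\]
Then $y_n\Rightarrow y$.
\end{lem}

In particular, an error which tends to $0$ locally uniformly in probability does not affect a weak limit.

\subsection{Removing the drift}

In view of \eqref{eq:drift}, we set
\[
z_n(t)=\frac{Z_{\lfloor nt\rfloor}}{\sqrt n},\qquad w_n(t)=z_n(t)-A\int_0^tz_n(s)\,\frac{\dd s}s.
\]
Both processes vanish on $[0,1/n)$.

\begin{lem}\label{lem:noise}
We have $w_n\Rightarrow W$, where $W$ is a Brownian motion with covariance matrix $\Sigma$.
\end{lem}

\begin{proof}
Let $R_m=\zeta_1+\dots+\zeta_m$. By \eqref{eq:drift}, the process
\[
D_m=Z_m-A\sum_{k=1}^{m-1}\frac{Z_k}k-R_m
\]
is a martingale with increments $\xi_k-\zeta_k-\EE(\xi_k-\zeta_k\mid\FF_{k-1})$. Doob's inequality and Proposition \ref{prop:coupling} give
\[
\EE\Big(\max_{m\le n}|D_m|^2\Big)\le4\sum_{k=1}^n\EE|\xi_k-\zeta_k|^2=o(n).
\]
It remains to compare the sum with the integral. Since $|\log(1+1/k)-1/k|\le k^{-2}$, we have for $m=\lfloor nt\rfloor\ge1$
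\[
\bigg|\int_0^{nt}Z_{\lfloor s\rfloor}\frac{\dd s}s-\sum_{k=1}^{m-1}\frac{Z_k}k\bigg|
\le\sum_{k=1}^{m-1}\frac{|Z_k|}{k^2}+\frac{|Z_m|}m\le m^{1/4}K,
\qquad K=\sum_{k\ge1}\frac{|Z_k|}{k^{7/4}},
\]
and $\EE(K)<\infty$ by \eqref{eq:Zbound}. Hence $w_n(t)-R_{\lfloor nt\rfloor}/\sqrt n\to0$ locally uniformly in probability, and Theorem \ref{thm:donsker} concludes the proof.
\end{proof}

\subsection{Restoring the drift}

The function $I(t)=\int_0^tz_n(s)\,\dd s/s$ is locally absolutely continuous, vanishes near $0$, and satisfies $(t^{-A}I(t))'=t^{-A}w_n(t)/t$ almost everywhere. Integrating this and using $z_n=w_n+AI$, we obtain the exact identity $z_n=\Phi_0w_n$, where for $\delta\ge0$
\[
\Phi_\delta w(t)=w(t)+A\int_{\delta\wedge t}^t(t/s)^Aw(s)\,\frac{\dd s}s.
\]

For $\delta>0$, the measurable map $\Phi_\delta$ preserves locally uniform convergence, so it is continuous for the Skorokhod topology at every continuous path. Lemma \ref{lem:noise} and the continuous mapping theorem yield $\Phi_\delta w_n\Rightarrow\Phi_\delta W$.

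Next, \eqref{eq:Zbound} gives $\EE|z_n(s)|\le c\sqrt s$, and hence $\EE|w_n(s)|\le c\sqrt s$, for all $n$ and $s$. The same bound holds for $W$. For $s\le t$, the matrix $(t/s)^A$ has operator norm $(t/s)^p$. Therefore, for $w=w_n$ and for $w=W$,
\begin{equation}\label{eq:origin}
\EE\Big(\sup_{t\le L}|\Phi_0w(t)-\Phi_\delta w(t)|\Big)\le L^p\int_0^\delta s^{-1-p}\,\EE|w(s)|\,\dd s\le c\,L^p\delta^{1/2-p}.
\end{equation}
The finiteness of the middle term also shows that $\Phi_0W$ is almost surely well defined and continuous. As $p<1/2$, Lemma \ref{lem:approx} gives
\[
z_n=\Phi_0w_n\ \Longrightarrow\ G:=\Phi_0W.
\]

To identify $G$, integrate by parts on $[\delta,t]$:
\[
t^A\int_\delta^ts^{-A}\,\dd W_s=\Phi_\delta W(t)-(t/\delta)^AW_\delta.
\]
The last term is $O(\delta^{1/2-p})$ in $L^2$, so $G_t=t^A\int_0^ts^{-A}\,\dd W_s$. Thus $G$ is a centred Gaussian process and, with $(a_1,a_2,a_3)=(0,p,-p)$,
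\[
\EE(G^i_sG^j_t)=\Sigma_{ij}\,s^{a_i}t^{a_j}\,\frac{(s\wedge t)^{1-a_i-a_j}}{1-a_i-a_j}.
\]
By \eqref{eq:matrices}, these are the Brownian covariance and the covariances \eqref{eq:covhat}, \eqref{eq:covcheck} and \eqref{eq:cross}. Theorem \ref{thm:main} is proved. \qed

\section{Pairs and the critical regime: proof of Theorem \ref{thm:variants}}\label{sec:variants}

Subtracting $\EE(X)$ from every $X_n$ subtracts it from every $\hat X_n$. This proves (i), and allows us to take $X$ centred in (iii). We keep the normalisation $\sigma=1$.

Both remaining parts use the fact that \textit{Proposition \ref{prop:coupling} holds for every $p<1$}. Indeed, for $a\le p<1$, the recursion \eqref{eq:recursion} and the inequality $(n+1)^{1+p}\ge n^{1+p}+(1+p)n^p$ give by induction
\[
\EE(Y_n^2)\le \frac{n^{1+p}}{1-p}=o(n^2).
\]
This suffices for Lemma \ref{lem:empirical}, and the proof of the proposition is unchanged.

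\begin{proof}[Proof of (ii)]
Delete the second coordinate of all vectors, so that $A=\operatorname{diag}(0,-p)$. The bound \eqref{eq:Zbound} holds for every $p\le1$, by Lemma \ref{lem:variance} with $a\le0$. Moreover, $(t/s)^A$ now has norm $1$ for $s\le t$. For $p<1$, Section \ref{sec:proof} therefore applies as written, with $c\,\delta^{1/2}$ as the bound in \eqref{eq:origin}.

For $p=1$ and Rademacher steps, only the coupling has to be modified. Let $Q_n$ be the empirical quantile function of $\check X_1,\dots,\check X_n$ and let $Q$ be the quantile function of $X$. Realise the walk by $\check X_{n+1}=-Q_n(V_{n+1})$, and set $\zeta_n=(X_n,-Q(V_n))$, whose covariance matrix is the identity. The functions $Q_n$ and $Q$ differ on an interval of length $|\check S_n|/(2n)$. Hence $\EE|\xi_{n+1}-\zeta_{n+1}|^2=2\,\EE|\check S_n|/n\to0$, and we conclude as before.
\end{proof}

For (iii) we use the Lindeberg form of Donsker's theorem, a special case of \cite[Theorem VIII.3.33]{JS}. Suppose that for each $n$ the variables $(y_{n,k})_k$ are independent and centred, and that for all $t,\epsilon>0$,
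\[
\sum_{k\le n^t}\EE(y_{n,k}^2)\to t,\qquad \sum_{k\le n^t}\EE\big(y_{n,k}^2\mathbf 1_{\{|y_{n,k}|>\epsilon\}}\big)\to0.
\]
Then $(\sum_{k\le n^t}y_{n,k})_{t\ge0}\Rightarrow B$.

\begin{proof}[Proof of (iii)]
Take the weights $b_k=\Gamma(k)/\Gamma(k+1/2)\sim k^{-1/2}$ of \cite{Bercu,BR}. From $b_{k+1}(1+1/(2k))=b_k$ and \eqref{eq:drift} we get
\[
b_m\hat S_m=\sum_{k\le m}b_k\big(\hat X_k-\EE(\hat X_k\mid\FF_{k-1})\big).
\]
Let $\hat\zeta_k$ be the second coordinate of $\zeta_k$. By Doob's inequality and Proposition \ref{prop:coupling},
\[
\EE\bigg(\max_{m\le N}\Big|b_m\hat S_m-\sum_{k\le m}b_k\hat\zeta_k\Big|^2\bigg)\le4\sum_{k\le N}b_k^2\,\EE|\xi_k-\zeta_k|^2=o(\log N).
\]
The variables $y_{n,k}=b_k\hat\zeta_k/\sqrt{\log n}$ satisfy the two conditions above, because the $\hat\zeta_k$ are i.i.d.\ copies of $X$, the $b_k$ are bounded and $\sum_{k\le N}b_k^2\sim\log N$. It follows that
\[
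\big(b_{\lfloor n^t\rfloor}\hat S_{\lfloor n^t\rfloor}/\sqrt{\log n}\big)_{t\ge0}\Longrightarrow B.
\]
Finally, the factor $n^{-t/2}/b_{\lfloor n^t\rfloor}$ is bounded in $(n,t)$ and tends to $1$ uniformly on $[\delta,\infty)$ for each $\delta>0$. Since $B$ is continuous and $B_0=0$, multiplying by this factor does not change the limit.
\end{proof}

\end{document}
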